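# When is factorization homology a pivotal module category?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a balanced braided finite tensor category, not necessarily ribbon or unimodular, with distinguished invertible object $\alpha$. Let $\Sigma$ be a connected oriented surface with $n\ge1$ marked boundary intervals. We show that the relative Serre functor of $\int_\Sigma\mathcal A$ is the action of $\alpha^{n-\chi(\Sigma)}$, and that its Nakayama functor is the action of $\alpha^{-\chi(\Sigma)}$. The module category $\int_\Sigma\mathcal A$ is pivotal if and only if $\alpha^{n-\chi(\Sigma)}\cong\mathbf 1$. We also determine when it is exact, which corrects an assertion of Becerra and Woike. For ribbon categories in characteristic zero we settle the case of closed surfaces as well.

## 1. Introduction

### Setting

The ground field $k$ is algebraically closed. Throughout, $\mathcal A$ is a finite tensor category with a braiding $c$ and a balancing $\theta$, so that
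$$\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y).$$
This is the structure needed to define factorization homology on oriented surfaces. It implies that $\mathcal A$ admits a pivotal structure, and we fix any one.

We write $\alpha$ for the distinguished invertible object; $\mathcal A$ is *unimodular* if $\alpha\cong\mathbf 1$. An object is *transparent* if its double braiding with every object is trivial. The transparent objects form the Müger center $\mathcal E\subset\mathcal A$.

Surfaces are compact and oriented. A *mark* is a parametrized boundary interval. If $\Sigma$ has $n$ marks, then $\mathcal M_\Sigma=\int_\Sigma\mathcal A$ is a left $\mathcal A^{\boxtimes n}$-module category. The internal endomorphism algebra $\mathfrak a_\Sigma$ of its distinguished object is the *moduli algebra* [BBJ1].

A finite module category is *exact* if $P\triangleright M$ is projective whenever $P$ is. Following [Sh3], it is *pivotal* if its relative Serre functor is isomorphic to the identity as a module functor. This does not presuppose exactness. The definition used in [BW] is, in our terminology, "exact and pivotal".

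### Previous results

The best previous result known to us is that of Becerra and Woike [BW, Theorem 3.11, Corollary 3.13]. It states that if $\mathcal A$ is **unimodular and ribbon** and every component of $\Sigma$ has a mark, then $\mathcal M_\Sigma$ is exact and has a pivotal structure invariant under the mapping class group. They deduce that $\mathfrak a_\Sigma$ is symmetric Frobenius and that $\mathcal M_\Sigma$ carries non-degenerate modified traces.

Without unimodularity, results were known for the disk and the annulus. These include the formula for the dual of the canonical algebra and the unimodularity of the Drinfeld center [ENO1], and the computation of the integrals of the coend [Sh1].

### New results

**Theorem A.** *The object $\alpha$ is transparent. Let $\Sigma$ be connected, with $n\ge1$ marks and Euler characteristic $\chi$. The relative Serre functor and the right exact Nakayama functor of $\mathcal M_\Sigma$ satisfy*
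$$\mathsf S\cong\alpha^{\,n-\chi}\triangleright-,\qquad \mathsf N\cong\alpha^{-\chi}\triangleright-$$
*as $\mathcal A^{\boxtimes n}$-module functors. Here $\alpha$ acts at any one mark, with module structure given by the braiding. Moreover:*

1. *$\mathcal M_\Sigma$ is pivotal $\iff$ $\mathfrak a_\Sigma$ is symmetric Frobenius $\iff$ $\alpha^{n-\chi}\cong\mathbf 1$.*
2. *The projective objects of $\mathcal M_\Sigma$ carry a non-degenerate cyclic trace $\iff$ $\alpha^{\chi}\cong\mathbf 1$. The trace can then be chosen to have the partial trace property for $\mathcal A^{\boxtimes n}$.*

Let $L=\int^{X\in\mathcal A}X^*\otimes X$ be the coend, with counit $\varepsilon:L\to\mathbf 1$. Call $\mathcal A$ *cosemisimple* if $\varepsilon$ is the projection onto a direct factor of the algebra $L$. In characteristic zero this is equivalent to semisimplicity (Lemma 8).

**Theorem B.** *Let $\Sigma$ be connected with $n\ge1$ marks.*

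1. *If $\Sigma$ is a disk, then $\mathcal M_\Sigma$ is exact.*
2. *If $\Sigma$ is not a disk and every boundary circle has a mark, then $\mathcal M_\Sigma$ is exact if and only if $\mathcal E$ is cosemisimple.*
3. *If some boundary circle has no mark, then $\mathcal M_\Sigma$ is exact if and only if $\mathcal A$ is cosemisimple.*

In particular, the exactness assertion of [BW] fails in general. The simplest counterexample is the annulus with one mark, with $\mathcal A$ modular and non-semisimple. Then $\mathcal M_\Sigma\simeq\mathcal A\boxtimes\mathcal A$, with $\mathcal A$ acting on one factor, and $P\boxtimes\mathbf 1$ is not projective for $P\neq 0$. The gap is in the proof of [BW, Proposition 3.7(ii)], which assumes that every object of a relative Deligne product has the form $\mathbf 1\boxtimes M$. Our proofs do not use the results of [BW].

**Theorem C.** *Let $\operatorname{char}k=0$ and let $\Sigma$ be connected.*

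1. *If $n\ge1$, then $\mathcal M_\Sigma$ is exact and pivotal if and only if $\alpha^{n-\chi}\cong\mathbf 1$ and at least one of the following holds:*
   - *$\Sigma$ is a disk;*
   - *$\mathcal A$ is semisimple;*
   - *$\mathcal E$ is semisimple and every boundary circle has a mark.*
2. *If $\Sigma$ is closed and $\mathcal A$ is ribbon, then $\mathcal M_\Sigma$ is exact and pivotal over $\mathcal A^{\boxtimes0}=\mathrm{vect}$ (equivalently, semisimple) if and only if $\mathcal E$ is semisimple.*

The "if" half of part 2 is predicted, through the cobordism hypothesis, by Décoppet's theorem that $\mathcal A$ is fully dualizable when $\mathcal E$ is separable [Dé]. Our proof is direct.

Finally, the invariance statement of [BW] holds without the ribbon hypothesis.

**Theorem D.** *Let $\mathcal A$ be unimodular. The moduli algebra of the disk with two marks has a symmetric Frobenius form, unique up to a scalar. A choice of this form determines a pivotal structure on $\mathcal M_\Sigma$ for every $\Sigma$ with a mark in each component. These structures are preserved by all orientation-preserving diffeomorphisms of marked surfaces, including those that permute the marks.*

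**Example.** Let $\operatorname{char}k=0$, and let $\Gamma\subset GL(W)$ be a finite group containing $-1$. The triangular Hopf algebra $k\Gamma\ltimes\Lambda W$ has $\alpha=(\det W)^{\pm1}$. Take $W=k^2$ and $\Gamma=\langle-1,\operatorname{diag}(\zeta,1)\rangle$, where $\zeta$ has order $d$. Then $\alpha$ has order $d$. For the genus $g$ surface with one boundary circle and one mark, $\mathcal M_\Sigma$ is pivotal exactly when $d\mid2g$. It has a non-degenerate trace exactly when $d\mid 2g-1$.

## 2. Standard tools

### Serre and Nakayama functors

Let $\mathcal C$ be a pivotal finite tensor category, $B$ an algebra in $\mathcal C$, and $\mathcal M=\mathcal C_B$ its category of right modules. Right exact module endofunctors of $\mathcal M$ correspond to $B$-bimodules, via $K\mapsto-\otimes_BK$. We use the following facts, none of which requires $\mathcal M$ to be exact.

**(N1)** [Sh3] The relative Serre functor $\mathsf S$ corresponds to the bimodule $B^*$. Pivotal structures on $\mathcal M$ are therefore bimodule isomorphisms $B\cong B^*$, that is, symmetric Frobenius forms $B\to\mathbf 1$.

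**(N2)** [FSS, Sh3] The Nakayama functor $\mathsf N$, which is $R^*\otimes_R-$ when $\mathcal M\simeq R\text{-mod}$, is a module functor. Its module structure is built from the duality adjunctions and the pivotal structure. It is therefore compatible with Deligne products and with restriction along pivotal tensor functors. The object $\beta=\mathsf N_{\mathcal C}(\mathbf 1)=\alpha^{-1}$ has a canonical lift $\hat\beta_{\mathcal C}$ to the Drinfeld center $Z(\mathcal C)$, with $\hat\beta_{\mathcal C\boxtimes\mathcal D}=\hat\beta_{\mathcal C}\boxtimes\hat\beta_{\mathcal D}$. As module functors,
$$\mathsf N\cong\hat\beta_{\mathcal C}\triangleright\mathsf S .$$
In particular, $\mathsf N_{\mathcal C}\cong\hat\beta_{\mathcal C}\otimes-$.

**(N3)** [SS] Non-degenerate cyclic traces on projective objects correspond to natural isomorphisms $\mathsf N\cong\mathrm{id}$. Those with the partial trace property correspond to isomorphisms of module functors.

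### Fusion

The braiding makes the iterated product $\mu_m:\mathcal A^{\boxtimes m}\to\mathcal A$ a tensor functor. We write $\mu=\mu_2$, and $D_m$ for the disk with $m$ marks.

**(F1)** [BBJ1] We have $\mathcal M_{D_m}=\mathcal A$, with $\mathcal A^{\boxtimes m}$ acting through $\mu_m$. For the *band* $D_2$ we have $\mathcal M_{D_2}\simeq(\mathcal A^{\boxtimes2})_\Delta$, where $\Delta=\mathfrak a_{D_2}$ is defined by
$$\operatorname{Hom}(X,\Delta)=\operatorname{Hom}(\mu X,\mathbf 1).$$
The algebra $\mu(\Delta)$ is the coend $L$, and $\mathrm{id}_\Delta$ is adjoint to $\varepsilon$. The product of $\Delta$ is adjoint to $\varepsilon\otimes\varepsilon$.

Distribute the $m$ marks of a surface $\Sigma'$ into $n$ ordered lists. For each list take a square, glue the listed marks in order along its right side, and mark its left side. The resulting surface $\Sigma$ is a *fusion* of $\Sigma'$. Let $\Phi:\mathcal A^{\boxtimes m}\to\mathcal A^{\boxtimes n}$ be the tensor functor that multiplies the entries of each list in order.

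**(F2)** Suppose $\mathcal M_{\Sigma'}\simeq(\mathcal A^{\boxtimes m})_{\mathfrak a_{\Sigma'}}$. Excision [AF] and base change for module categories [BBJ1, §4; DSS] give
$$\mathcal M_\Sigma\simeq\mathcal A^{\boxtimes n}\boxtimes_{\mathcal A^{\boxtimes m}}\mathcal M_{\Sigma'}\simeq(\mathcal A^{\boxtimes n})_{\Phi(\mathfrak a_{\Sigma'})},\qquad \mathfrak a_\Sigma\cong\Phi(\mathfrak a_{\Sigma'}).$$
The endofunctor given by a bimodule $K$ induces the one given by $\Phi(K)$. These identifications are natural in the surface and compatible with iterated fusion.

A *skeleton* of $\Sigma$ is an embedded oriented graph whose vertices are the marks and onto which $\Sigma$ deformation retracts. It has $r=n-\chi$ edges. As in the Poisson setting of [LŠ], it presents $\Sigma$ as a fusion of $r$ bands, one for each edge. Hence
$$\mathfrak a_\Sigma\cong\Phi(\Delta^{\boxtimes r}).\tag{1}$$

We will use a *standard skeleton*. Suppose that $\Sigma$ is connected of genus $g$, with $u$ unmarked and $s+1$ marked boundary circles. Write $e,\bar e$ for the two ends of an edge. At the first mark take the list
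$$\prod_{i=1}^g a_ib_i\bar a_i\bar b_i\ \prod_{j=1}^u y_j\bar y_j\ \prod_{l=1}^s z_lx_l\bar z_l .$$
The ends $\bar x_l$ lie at marks on the other $s$ marked circles. Each remaining mark is joined to an earlier mark on the same circle, by an edge placed last in the list of that earlier mark.

This skeleton has a loop unless $\Sigma$ is a disk. The only sides of bands that lie on unmarked circles are the inner sides of the bands $y_j$.

## 3. Proof of Theorem A

**Lemma 1.** *The object $\alpha$ is transparent.*

*Proof.* A central element of an algebra $R$ acts in the same way on both sides of $R^*$. Hence $\mathsf N(\theta_X)=\theta_{\mathsf NX}$. Since $\mathsf N\cong\beta\otimes-$, this gives
$$\theta_{\beta\otimes X}=\mathrm{id}_\beta\otimes\theta_X .$$
Taking $X=\mathbf 1$ gives $\theta_\beta=\mathrm{id}$. The balancing axiom then gives $c_{X,\beta}c_{\beta,X}=\mathrm{id}$ for all $X$. ∎

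Give $\mathcal A^{\boxtimes m}$ the product braiding, and let $T\in\mathcal E^{\boxtimes m}$. For a $B$-bimodule $K$, let $T\cdot K$ denote the bimodule $T\otimes K$, whose left action uses the braiding. The bimodule $T\cdot B$ corresponds to the module functor $T\triangleright-$. For $T\in\mathcal E$, we write $T_{(v)}$ for the object with $T$ in slot $v$ and $\mathbf 1$ in the other slots.

**Lemma 2.** *Let $\Phi:\mathcal A^{\boxtimes m}\to\mathcal A^{\boxtimes n}$ be the tensor functor of a fusion.*

(a) *$\Phi$ is pivotal. If no list is empty, it preserves projective objects.*

(b) *For $T\in\mathcal E^{\boxtimes m}$, it carries $c_{T,X}$ to $c_{\Phi T,\Phi X}$. In particular, $\Phi(T\cdot K)\cong\Phi(T)\cdot\Phi(K)$.*

(c) *For a monoidal automorphism $\kappa$ of $\mathrm{id}_{\mathcal A}$, we have $\Phi(\kappa^{\boxtimes m}_X)=\kappa^{\boxtimes n}_{\Phi X}$.*

*Proof.* It suffices to treat $\Phi=\mu_m$. Equalities of natural transformations between exact functors can be checked on pure tensors.

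(a) The failure of $\mu_m$ to be pivotal is measured by a monoidal automorphism of $\mu_m$. On each factor $\mu_m$ is the identity tensor functor, so this automorphism is trivial on each factor, hence trivial. Every projective object is a summand of a sum of pure tensors of projectives, and $\mu_m$ sends these to projectives.

(b) On pure tensors, the image of $c_{T,X}$ is a braid from $T_1\cdots T_mX_1\cdots X_m$ to $X_1\cdots X_mT_1\cdots T_m$. Each crossing involves one $T$-strand and one $X$-strand. By transparency we may switch crossings so that all $T$-strands lie above all $X$-strands. The resulting braid is $c_{\mu_mT,\mu_mX}$.

(c) This is the monoidality of $\kappa$. ∎

Half-braidings on $\mathbf 1$ are the same as monoidal automorphisms $\kappa$ of the identity functor. Write $\mathbf 1_\kappa$ for the corresponding central object. Since $\beta$ is invertible, there is a $\kappa$ with
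$$\hat\beta_{\mathcal A}\cong\beta\otimes\mathbf 1_\kappa,\tag{2}$$
where $\beta$ on the right carries the half-braiding $c$.

**Lemma 3.** *There are isomorphisms of $\Delta$-bimodules $T_{(1)}\cdot\Delta\cong T_{(2)}\cdot\Delta$ for $T\in\mathcal E$, and $\Delta^*\cong\alpha_{(1)}\cdot\Delta$. Moreover, $(\kappa\boxtimes\kappa)_\Delta=\mathrm{id}$.*

*Proof.* We work with $\mathcal A^{\boxtimes2}$-module endofunctors of $\mathcal M_{D_2}=\mathcal A$. Let $[T]$ be the restriction along $\mu$ of the $\mathcal A$-module functor $T\otimes-$. By Lemma 2(b), both $T_{(1)}\triangleright-$ and $T_{(2)}\triangleright-$ are isomorphic to $[T]$. This is the first claim.

Let $\mathsf K$ be the restriction of $\mathbf 1_\kappa\otimes-$. By Lemma 2(c), $\mathsf K\cong(\mathbf 1_\kappa\boxtimes\mathbf 1_\kappa)\triangleright-$.

We now compute $\mathsf N$ in two ways, using (N2) and (2). Computing over $\mathcal A$ and restricting along the pivotal functor $\mu$ gives
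$$\mathsf N\cong[\beta]\circ\mathsf K .$$
Computing directly over $\mathcal A^{\boxtimes2}$ gives
$$\mathsf N\cong(\hat\beta_{\mathcal A}\boxtimes\hat\beta_{\mathcal A})\triangleright\mathsf S\cong[\beta]\circ\mathsf K\circ[\beta]\circ\mathsf S .$$
Cancelling the equivalence $[\beta]\circ\mathsf K$ gives $\mathsf S\cong[\alpha]$. By (N1), this is the second claim.

Finally, $(\kappa\boxtimes\kappa)_\Delta$ is adjoint to $\varepsilon\circ\kappa_L=\kappa_{\mathbf 1}\circ\varepsilon=\varepsilon$, so it is the identity. ∎

### The two formulas

Write $\mathfrak a=\mathfrak a_\Sigma$ and choose a skeleton.

Suppose an edge joins the marks $v$ and $w$. Apply the first isomorphism of Lemma 3 to the corresponding factor of $\Delta^{\boxtimes r}$, and then apply $\Phi$. This gives
$$T_{(v)}\cdot\mathfrak a\cong T_{(w)}\cdot\mathfrak a\qquad(T\in\mathcal E).\tag{3}$$
The skeleton is connected, so (3) holds for all $v$ and $w$.

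Since $\Phi$ is pivotal, it preserves dual bimodules. By (1), Lemma 3, Lemma 2(b) and (3),
$$\mathfrak a^*\cong\Phi\big((\Delta^*)^{\boxtimes r}\big)\cong\Phi\big((\alpha\boxtimes\mathbf 1)^{\boxtimes r}\big)\cdot\mathfrak a\cong(\alpha^{r})_{(1)}\cdot\mathfrak a.\tag{4}$$
As $r=n-\chi$, this is the formula for $\mathsf S$.

By (N2) and (2),
$$\mathsf N\cong\beta^{\boxtimes n}\triangleright(\mathbf 1_\kappa)^{\boxtimes n}\triangleright\mathsf S .$$
Put $\bar\kappa=\kappa^{\boxtimes n}$. Lemmas 2(c) and 3 give $\bar\kappa_{\mathfrak a}=\mathrm{id}$, so $\bar\kappa_M$ is $\mathfrak a$-linear for every $\mathfrak a$-module $M$. The identity $\bar\kappa_{X\otimes M}=\bar\kappa_X\otimes\bar\kappa_M$ says that these maps trivialize $(\mathbf 1_\kappa)^{\boxtimes n}\triangleright-$ as a module functor. By (3) and (4),
$$\mathsf N\cong\alpha^{r-n}\triangleright-=\alpha^{-\chi}\triangleright- .$$

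### The two criteria

By (N1) and (N3), the formulas prove the sufficiency of the conditions on $\alpha$ in statements 1 and 2. Necessity follows from the next lemma.

**Lemma 4.** *Let $T\in\mathcal A$. If $T_{(1)}\triangleright M\cong M$ for every $M\in\mathcal M_\Sigma$, then $T\cong\mathbf 1$.*

*Proof.* Forgetting the other marks changes neither the category nor the first action. So we may assume $n=1$. Use the standard skeleton.

Let $\mathfrak a'\subset\mathfrak a$ be the subalgebra coming from the edges $a_i$ and $y_j$, and $\mathfrak a''$ the subalgebra coming from the edges $b_i$. Multiplication $\mathfrak a'\otimes\mathfrak a''\to\mathfrak a$ is an isomorphism of $\mathfrak a'$-$\mathfrak a''$-bimodules, because this holds in $\Delta^{\boxtimes r}$ before applying $\Phi$.

Within each of the two families of edges, the two ends of every edge are adjacent. So each subalgebra has the form
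$$\mu_{2p}(\Delta^{\boxtimes p})\cong\mu_p(L^{\boxtimes p}),$$
and has the algebra map $\mu_p(\varepsilon^{\boxtimes p})$ to $\mathbf 1$.

Put $M_0=\mathbf 1\otimes_{\mathfrak a'}\mathfrak a$. As a right $\mathfrak a''$-module, $M_0\cong\mathfrak a''$. Therefore
$$T\cong(T\triangleright M_0)\otimes_{\mathfrak a''}\mathbf 1\cong M_0\otimes_{\mathfrak a''}\mathbf 1\cong\mathbf 1 .\qquad∎$$

This completes the proof of Theorem A.

## 4. Proof of Theorem B

Part 1 holds because $\mu_n$ preserves projectives. From now on $\Sigma$ is not a disk, and we use the standard skeleton.

### Necessity

**Lemma 5.** (a) *If $\mathcal C_B$ is exact, then $B$ has no nonzero ideal of square zero.*

(b) *If $\mathcal A$ is not cosemisimple, then $L$ has a nonzero ideal $J$ of square zero.*

*Proof.* (a) Module functors out of an exact module category are exact [EGNO, Proposition 7.6.9]. For an ideal $I$, apply $-\otimes_BB/I$ to the inclusion $I\to B$. The resulting map $I/I^2\to B/I$ is both injective and zero. Hence $I=I^2$.

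(b) The algebra $L$ is the moduli algebra of the annulus with one mark, so $L^*\cong\alpha\cdot L$ by (4). Dualizing the bimodule epimorphism $\varepsilon$ gives a sub-bimodule $\mathbf 1\subset L^*$. This gives an ideal $J\cong\alpha^{-1}$ of $L$ on which $L$ acts through $\varepsilon$.

The object $J$ is simple. If $\varepsilon|_J\neq0$, then $L=J\oplus\ker\varepsilon$ as a sum of ideals, and $\mathcal A$ is cosemisimple. Otherwise $J^2=0$. ∎

*Suppose that some circle is unmarked and $\mathcal A$ is not cosemisimple.* Fusing $y_1$ with $\bar y_1$ first, we can write $\mathfrak a=\Phi'(L\boxtimes\Delta^{\boxtimes(r-1)})$. Then $\Phi'(J\boxtimes\Delta^{\boxtimes(r-1)})$ is a nonzero ideal of square zero. So $\mathcal M_\Sigma$ is not exact.

*Suppose that $\mathcal E$ is not cosemisimple.* Here we make no assumption on which circles are marked. Let $\Delta_{\mathcal E},L_{\mathcal E},\varepsilon_{\mathcal E},J_{\mathcal E}$ be the data above for the category $\mathcal E$. Let $j:\Delta_{\mathcal E}\to\Delta$ be the algebra map adjoint to $\varepsilon_{\mathcal E}$.

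The map $j$ is a monomorphism. Indeed, $\operatorname{Hom}(X,j)$ is bijective for all $X\in\mathcal E^{\boxtimes2}$, and $\ker j$ lies in $\mathcal E^{\boxtimes2}$.

The map $j$ is also central, in the sense that
$$m\circ(j\otimes\mathrm{id})=m\circ(\mathrm{id}\otimes j)\circ c_{\Delta_{\mathcal E},\Delta},$$
where $m$ is the product of $\Delta$. By Lemma 2(b), the two sides are adjoint to $\varepsilon_{\mathcal E}\otimes\varepsilon$ and $(\varepsilon\otimes\varepsilon_{\mathcal E})\circ c_{L_{\mathcal E},L}$. These agree by naturality of $c$.

Place $\Delta_{\mathcal E}$ in the factor of $\Delta^{\boxtimes r}$ belonging to a loop at the first mark, and apply $\Phi$. By Lemma 2(b), we obtain a central subalgebra $(L_{\mathcal E})_{(1)}\subset\mathfrak a$. By centrality, $(J_{\mathcal E})_{(1)}\,\mathfrak a$ is a nonzero two-sided ideal of square zero. So $\mathcal M_\Sigma$ is not exact.

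### Sufficiency

Let $i_\pm:\mathcal A\to Z(\mathcal A)$ be the embeddings given by the braiding and the reverse braiding. For a tensor subcategory $\mathcal D\subset Z(\mathcal A)$, let $\mathcal D'$ denote its Müger centralizer.

**Lemma 6.** *If $\mathcal D\subset i_+(\mathcal A)$ is cosemisimple, then the projective objects of $\mathcal D'$ are projective in $Z(\mathcal A)$.*

*Proof.* We use the standard action of a coend by double braiding [Ly, BV]. It makes every object $Z$ of $Z(\mathcal A)$ a module over the coend $L_{\mathcal D}\in\mathcal D$, naturally in $Z$. This action is given by the counit exactly when $Z\in\mathcal D'$.

The algebra decomposition $L_{\mathcal D}=\mathbf 1\times\ker\varepsilon$ therefore gives a natural decomposition $Z=Z_0\oplus Z_1$. Here $Z_0\in\mathcal D'$, and $Z_1=0$ whenever $Z\in\mathcal D'$. The functor $Z\mapsto Z_0$ is exact, being a summand of the identity. For $Q$ projective in $\mathcal D'$, the functor $\operatorname{Hom}(Q,Z)=\operatorname{Hom}(Q,Z_0)$ is thus exact in $Z$. ∎

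**Lemma 7.** *Let $P\in\mathcal A$ be projective.*

(a) *If $\mathcal A$ is cosemisimple, then $i_-P$ is projective in $Z(\mathcal A)$.*

(b) *If $\mathcal E$ is cosemisimple, then $i_+P\otimes i_-P$ is projective in $Z(\mathcal A)$.*

*Proof.* Directly from the definitions, $i_\pm(\mathcal A)'=i_\mp(\mathcal A)$. So (a) is Lemma 6 with $\mathcal D=i_+(\mathcal A)$.

For (b), consider the tensor functor $\mathcal A\boxtimes\mathcal A\to Z(\mathcal A)$ given by $X\boxtimes Y\mapsto i_+X\otimes i_-Y$. Let $\mathcal I$ be the tensor subcategory of subquotients of its values. Then
$$\mathcal I'=i_-(\mathcal A)\cap i_+(\mathcal A)=i_+(\mathcal E).$$
The category $Z(\mathcal A)$ is non-degenerate. By [Sh2, Theorem 4.9], each of its tensor subcategories $\mathcal D$ satisfies
$$\operatorname{FPdim}\mathcal D\cdot\operatorname{FPdim}\mathcal D'=\operatorname{FPdim}Z(\mathcal A),$$
and hence $\mathcal D''=\mathcal D$. Thus $\mathcal I=i_+(\mathcal E)'$.

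Surjective tensor functors preserve projectives [EGNO, Theorem 6.1.16]. So $i_+P\otimes i_-P$ is projective in $\mathcal I$. Now apply Lemma 6 with $\mathcal D=i_+(\mathcal E)$. ∎

Draw a band as a square with its marks on the left and right sides. Then $\mathcal M_{D_2}$ is the regular $\mathcal A$-bimodule category. Its category of right exact module endofunctors, which is the category of $\Delta$-bimodules, is therefore $Z(\mathcal A)$. The objects $i_+X$ and $i_-X$ correspond to inserting $X$ at the two unmarked sides of the band.

Fix a nonzero projective object $P\in\mathcal A$. For each edge $e$ we define a $\Delta$-bimodule $K_e$.

- In case 2, with $\mathcal E$ cosemisimple, $K_e$ inserts $P$ at both sides of the band.
- In case 3, with $\mathcal A$ cosemisimple, $K_e$ inserts $P$ at one side that lies on a marked circle. Every band of the standard skeleton has such a side. Reversing the edge if necessary, we may assume that $K_e$ corresponds to $i_-P$.

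By Lemma 7, each $K_e$ is a projective bimodule. Choose an epimorphism $Q_e\to K_e$ from a projective object of $\mathcal A^{\boxtimes2}$. Then $K_e$ is a summand of the free bimodule $\Delta\otimes Q_e\otimes\Delta$.

It follows that $K=\Phi(\boxtimes_eK_e)$ is a summand of $\mathfrak a\otimes Q\otimes\mathfrak a$, where $Q=\Phi(\boxtimes_eQ_e)$ is projective by Lemma 2(a). For every $M\in\mathcal M_\Sigma$, the module $M\otimes_{\mathfrak a}K$ is then a summand of the projective module $(M\otimes Q)\otimes\mathfrak a$.

On the other hand, by (F2), the functor $-\otimes_{\mathfrak a}K$ inserts copies of $P$ at certain boundary intervals of $\Sigma$. All these intervals lie on marked circles. Slide each of them along its circle to a mark. Isotopic embeddings induce isomorphic functors, so
$$M\otimes_{\mathfrak a}K\cong Y\triangleright M$$
for a nonzero object $Y\in\mathcal A^{\boxtimes n}$. Thus $Y\triangleright M$ is projective for every $M$.

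Now let $Q'\in\mathcal A^{\boxtimes n}$ be any projective object. The epimorphism $Q'\otimes Y^*\otimes Y\to Q'$ splits. So $Q'\triangleright M$ is a summand of $(Q'\otimes Y^*)\triangleright(Y\triangleright M)$. The latter is projective, because acting by any object preserves projectives. Hence $\mathcal M_\Sigma$ is exact, and Theorem B is proved. ∎

## 5. Proof of Theorem C

**Lemma 8.** *In characteristic zero, $\mathcal A$ is cosemisimple if and only if it is semisimple.*

*Proof.* Suppose $\mathcal A$ is semisimple. Then $Z(\mathcal A)$ is semisimple [ENO2], and $\mathcal A_L\simeq Z(\mathcal A)$ [BV]. So $\mathcal A_L$ is exact, and $\mathcal A$ is cosemisimple by Lemma 5.

Conversely, suppose $\mathcal A$ is cosemisimple. By Theorem B(3), the annulus with one mark gives an exact module category. The second necessity argument of Section 4 then shows that $\mathcal E$ is cosemisimple.

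By Deligne's theorem [De], $\mathcal E\simeq\operatorname{Rep}(G,z)$ for a finite supergroup $G$, and the superalgebra underlying $L_{\mathcal E}$ is $\mathcal O(G)$. Its local factor at the identity is $\Lambda\mathfrak g^*$, where $\mathfrak g$ is the purely odd Lie superalgebra of $G$. Cosemisimplicity forces $\mathfrak g=0$. So $G$ is a finite group and $\mathcal E$ is semisimple.

Let $P\to\mathbf 1$ be the projective cover in $\mathcal A$. The image of any morphism $i_-P\to i_+Y$ is transparent, hence semisimple. So the morphism factors through $P\to\mathbf 1$. Therefore
$$\operatorname{Hom}_{\mathcal A}(\mathbf 1,Y)\cong\operatorname{Hom}_{Z(\mathcal A)}(i_-P,i_+Y),$$
naturally in $Y$. The right side is exact in $Y$ by Lemma 7(a). So $\mathbf 1$ is projective, and $\mathcal A$ is semisimple. ∎

Part 1 of Theorem C follows from Theorems A and B, with Lemma 8 applied to $\mathcal A$ and to $\mathcal E$.

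For part 2, let $\mathcal A$ be ribbon and $\Sigma$ closed. Over $\mathrm{vect}$, exact means semisimple, and semisimple categories are pivotal. Let $\Sigma^\circ$ be $\Sigma$ minus an open disk, with one mark. We use two known facts.

**(C1)** [BBJ2, §§3–5; see also GJS] The category $\mathcal M_{\Sigma^\circ}$ is a braided module category. In particular, it has natural automorphisms $e_{X,M}$ of $X\triangleright M$ satisfying
$$e_{X,Y\triangleright M}=(c_{Y,X}\triangleright\mathrm{id})(\mathrm{id}_Y\triangleright e_{X,M})(c_{X,Y}\triangleright\mathrm{id}).$$
The category $\mathcal M_\Sigma$ is the full subcategory of strongly equivariant objects, namely those $M$ with $e_{X,M}=\mathrm{id}$ for all $X$. In particular, it is closed under subquotients, and $\mathcal M_{S^2}\simeq\mathcal E$.

**(C2)** [BH] Admissible skein modules extend $\Sigma\mapsto\operatorname{Ind}\mathcal M_\Sigma$ to a categorified TQFT. Three-dimensional cobordisms induce cocontinuous functors, compatibly with composition, and cylinders induce the identity.

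*Suppose $\mathcal E$ is semisimple.* Let $M,M'\in\mathcal M_\Sigma$. Let $W\in\mathcal A$ be their internal Hom in $\mathcal M_{\Sigma^\circ}$, with evaluation $\mathrm{ev}:W\triangleright M\to M'$. Naturality of $e_{X,-}$ with respect to $\mathrm{ev}$, together with (C1), gives
$$(\mathrm{id}_X\triangleright\mathrm{ev})\circ(c_{W,X}c_{X,W}\triangleright\mathrm{id}_M)=\mathrm{id}_X\triangleright\mathrm{ev}.$$
The map $\mathrm{id}_X\triangleright\mathrm{ev}$ is the evaluation for $X\otimes W\cong\underline{\operatorname{Hom}}(M,X\triangleright M')$. Its universal property gives $c_{W,X}c_{X,W}=\mathrm{id}$. So $W\in\mathcal E$, and $W$ is semisimple.

With $P\to\mathbf 1$ the projective cover, we obtain natural isomorphisms
$$\operatorname{Hom}(M,M')\cong\operatorname{Hom}(\mathbf 1,W)\cong\operatorname{Hom}(P,W)\cong\operatorname{Hom}(P\triangleright M,M').$$
By Theorem B and Lemma 8, $\mathcal M_{\Sigma^\circ}$ is exact, so $P\triangleright M$ is projective in it. Hence $\operatorname{Hom}(M,-)$ is exact on $\mathcal M_\Sigma$ for every $M$, and $\mathcal M_\Sigma$ is semisimple.

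*Suppose $\mathcal M_\Sigma$ is semisimple.* Cut $S^2\times[0,1]$ along a copy of $\Sigma$ obtained by adding trivial handles to the middle sphere. By (C2), the identity of $\operatorname{Ind}\mathcal E$ factors through $\operatorname{Ind}\mathcal M_\Sigma$ by cocontinuous functors. The first functor preserves epimorphisms, and all epimorphisms in $\operatorname{Ind}\mathcal M_\Sigma$ split. Applying the second functor shows that all epimorphisms in $\mathcal E$ split. So $\mathcal E$ is semisimple. ∎

## 6. Proof of Theorem D

Let $\mathcal A$ be unimodular. By Lemma 3, $\Delta$ has a symmetric Frobenius form $\lambda$. It is unique up to a scalar, because
$$\operatorname{Hom}(\Delta,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,\Delta^*)\cong\operatorname{Hom}(\mathbf 1,\Delta)=k .$$
Each skeleton $\Gamma$ gives a symmetric Frobenius form $\lambda_\Gamma=\Phi(\lambda^{\boxtimes r})$ on $\mathfrak a_\Sigma$. By naturality of (F2), a diffeomorphism $f$ carries $\lambda_\Gamma$ to $\lambda_{f(\Gamma)}$. As in [BW], it therefore suffices to show that $\lambda_\Gamma$ does not depend on $\Gamma$.

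**Lemma 9.** *The rotation of $D_m$ that permutes the marks cyclically fixes every symmetric form on $\mathfrak a=\mathfrak a_{D_m}$.*

*Proof.* Since $\mathcal A$ is unimodular and pivotal, it has a non-degenerate trace on projectives with the right partial trace property [SS]. Its $m$-th Deligne power $t$ is such a trace on $\mathcal A^{\boxtimes m}$, and $t$ is invariant under permutations of the factors.

Let $Q,Q'\in\mathcal A^{\boxtimes m}$ be projective. For a module map $f:Q\otimes\mathfrak a\to Q'\otimes\mathfrak a$, let $f_0:Q\to Q'\otimes\mathfrak a$ be its restriction along the unit. Let $\nu:\mathfrak a\to\mathbf 1$ be a symmetric form, possibly degenerate, with associated pairing $b:\mathfrak a\otimes\mathfrak a\to\mathbf 1$. For $Q=Q'$, put
$$\tau_\nu(f)=t_Q\big((\mathrm{id}\otimes\nu)f_0\big).$$

We claim that $\tau_\nu$ is cyclic. For a module map $g:Q'\otimes\mathfrak a\to Q\otimes\mathfrak a$, put $g^\flat=(\mathrm{id}_Q\otimes b)(g_0\otimes\mathrm{id})$, and define $f^\flat$ likewise. Then
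$$\tau_\nu(gf)=t_Q(g^\flat f_0)=t_{Q'\otimes\mathfrak a}(f_0g^\flat)=t_{Q'}(f^\flat g_0)=\tau_\nu(fg).$$
For the third equality, take the right partial trace over $\mathfrak a$. This gives $(\mathrm{id}\otimes b')(f_0\otimes\mathrm{id})g_0$, where $b'$ is the cyclic rotation of $b$. Symmetry of $\nu$ means precisely that $b'=b$.

Every projective module is a summand of some $Q\otimes\mathfrak a$. So $\tau_\nu$ is a functional on $HH_0(\mathcal M_{D_m})$, the space of endomorphisms of projectives modulo commutators.

The linear map $\nu\mapsto\tau_\nu$ is injective. Indeed, a nonzero $\nu$ is an epimorphism, so every endomorphism of a projective $Q$ has the form $(\mathrm{id}\otimes\nu)f_0$, and $t\ne0$. The map is also equivariant for the rotation, because $t$ is permutation invariant.

If we forget the marks, the rotation is isotopic to the identity. It therefore acts on $\mathcal M_{D_m}$ by a functor isomorphic to the identity, and acts trivially on $HH_0$. Hence it fixes $\tau_\nu$, and so it fixes $\nu$. ∎

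Any two skeleta are related by isotopies, edge reversals, and slides of one edge along an adjacent edge [ANPŠ, Proposition 1]. Isotopies do not change $\lambda_\Gamma$. Edge reversals do not change it either, by Lemma 9 with $m=2$.

For a slide, first fuse the two adjacent ends of the two edges involved. This produces a disk $D_3$, and $\Sigma$ is a fusion of this disk and the remaining bands. The slide replaces one skeleton of $D_3$ by another. Up to isotopy and reversal, $D_3$ has three skeleta, each consisting of two sides of a triangle. The rotation permutes them transitively, so by Lemma 9 they define the same form on $\mathfrak a_{D_3}$. Hence slides do not change $\lambda_\Gamma$. ∎

For non-unimodular $\mathcal A$, Theorem A decides the existence of pivotal structures and traces. We make no claim about their mapping class group invariance in that case.
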